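\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Almost partitioning $3$-edge-coloured complete hypergraphs into three tight cycles}
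\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(k,r)$ be the least number of vertex-disjoint monochromatic tight cycles which always suffice to cover all but $o(n)$ vertices of an $r$-edge-coloured complete $k$-uniform hypergraph on $n$ vertices. We show that for every $k\ge3$ we have
\[c(k,3)=3\qquad\text{and}\qquad c(k,r)\ge r+1\ \text{ for all }r\ge4\,.\]
Together with Pfenninger's theorem for two colours, this shows that $r$ cycles suffice if and only if $r\le3$. The upper bound extends to all uniformities a theorem of Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi [Electron.\ J.\ Combin.\ 18 (2011), P53] on graphs, and replaces a bound which was doubly exponential in $k$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-uniform tight cycle} consists of more than $k$ vertices arranged around a circle, with an edge on every $k$ consecutive vertices. For $k\ge2$ and $r\ge1$ let $c(k,r)$ be the least integer $c$ with the following property: for every $\eta>0$ and all sufficiently large $n$, every $r$-edge-colouring of the complete $k$-uniform hypergraph $K^{(k)}_n$ contains at most $c$ vertex-disjoint monochromatic tight cycles which together cover at least $(1-\eta)n$ vertices. It is easy to see that $c(k,r)\ge r$.

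For graphs, Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} conjectured that $r$ disjoint monochromatic cycles can even cover all the vertices, where single vertices and edges count as cycles. For $r=2$ this follows from Lehel's conjecture, which was proved by Bessy and Thomass\'e~\cite{BT}. For $r=3$, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} proved the approximate version $c(2,3)=3$. Pokrovskiy disproved the exact version for all $r\ge3$~\cite{Pok14}, and showed that for $r=3$ only boundedly many vertices need be left over~\cite{Pok23}. Very recently, Li and Wang~\cite{LiWang} showed that the number of monochromatic paths needed in a partition is superlinear in $r$, and Liu and Wu~\cite{LiuWu} found $4$-edge-coloured complete graphs which need five paths. We refer to~\cite{Gyarfas} for a survey.

For hypergraphs, Elekes, Soukup, Soukup and Szentmikl\'ossy~\cite{ESSS} proved that every $r$-edge-coloured countably infinite complete $k$-uniform hypergraph can be partitioned into $r$ monochromatic tight paths of distinct colours. In the finite setting, Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS} confirmed a conjecture of Gy\'arf\'as by finding a partition into boundedly many monochromatic tight cycles, some of which may be degenerate. The bound of Bandyopadhyay and Lo~\cite{BL} for such partitions gives
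\begin{equation}\label{eq:BL}
c(k,r)\le(2r)^{2^{k+4}}+2^{k+8}r\log(2r)\,.
\end{equation}
This leaves open the approximate form of the Erd\H{o}s--Gy\'arf\'as--Pyber problem for hypergraphs.

\begin{problem}\label{prob}
For which $k\ge3$ and $r\ge2$ do we have $c(k,r)=r$?
\end{problem}

For two colours, equality was proved by Bustamante, H\`an and Stein~\cite{BHS} for $k=3$ and by Lo and Pfenninger~\cite{LP23} for $k=4$. Lo and Pfenninger~\cite{LP24} then showed that $c(k,2)\le k$, and Pfenninger~\cite{Pfenninger} obtained $c(k,2)=2$ for all $k$. To our knowledge no case with $r\ge3$ had been decided, and nothing substantially better than~\eqref{eq:BL} was known; for $k=r=3$ that bound exceeds $6^{128}$.

In this paper we settle all the remaining cases of Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
Let $k\ge3$.
\begin{enumerate}[label=(\alph*)]
\item\label{item:lower} We have $c(k,3)\ge3$, and $c(k,r)\ge r+1$ for all $r\ge4$. Moreover, there is $\gamma>0$ such that for all large $n$ there is a $3$-edge-colouring of $K^{(k)}_n$ in which any vertex-disjoint monochromatic tight cycles of distinct colours miss at least $\gamma n$ vertices.
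\item\label{item:upper} For every $\eta>0$ there is $n_0$ such that for all $n\ge n_0$ every $3$-edge-coloured $K^{(k)}_n$ contains at most three vertex-disjoint monochromatic tight cycles which together cover at least $(1-\eta)n$ vertices.
\end{enumerate}
\end{theorem}

Thus the answer does not depend on the uniformity. With two colours, two cycles suffice and they can be given distinct colours~\cite{Pfenninger}. With three colours, three cycles suffice but a colour may have to be repeated. With $r\ge4$ colours, $r$ cycles do not suffice. Bandyopadhyay and Lo~\cite{BL} asked whether for $r,k\ge3$ there are $r$-edge-colourings of $K^{(k)}_n$ with no partition into $r$ monochromatic tight cycles of distinct colours, and part~\ref{item:lower} shows that there always are.

The lower bound for four colours comes from the affine plane of order three. Colouring by parallel classes is a standard device (see~\cite{Gyarfas}); we combine it with a vertex ordering which controls the tight cycles in every uniformity. For the upper bound we use {\L}uczak's connected matching method~\cite{Luczak}, in the form developed for tight cycles in~\cite{HLPRRS,ABCM,LP23}. It leaves us with the task of finding three monochromatic tight components whose union has an almost perfect fractional matching. The arguments in~\cite{LP24,Pfenninger} rest on a structural lemma which is specific to two colours. We instead pass to fractional covers by linear programming duality, as for example in~\cite{AFHRRS}, and locate the three components with the Hopf trace formula. The only obstruction to this turns out to be six edges which are coloured like a properly edge-coloured $K_4$ and lie in six different components; for graphs, blow-ups of this colouring already play a special role in~\cite{GRSS}. We overcome the obstruction with a few local exchanges, each of which replaces two or three edges by other edges on the same vertices.

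For $1\le\ell<k$, a $k$-uniform \emph{$\ell$-cycle} has its vertices arranged around a circle, and its edges are intervals of $k$ vertices whose starting points are spaced $k-\ell$ apart. Our proof also covers these cycles, including the loose cycles with $\ell=1$.

\begin{corollary}\label{cor}
Let $k\ge3$ and $1\le\ell<k$. Every $3$-edge-coloured $K^{(k)}_n$ contains at most three vertex-disjoint monochromatic $\ell$-cycles covering all but $o(n)$ vertices, and two $\ell$-cycles do not always suffice.
\end{corollary}

Indeed, the tight cycles which we find have lengths divisible by $k!$, so they contain spanning $\ell$-cycles, and the first construction in Section~\ref{ssec:lower} applies unchanged to $\ell$-cycles.

Section~\ref{ssec:lower} contains the lower bound constructions. In Section~\ref{ssec:upper} we derive the upper bound from a matching lemma (Lemma~\ref{lem:matching}) and an embedding lemma (Lemma~\ref{lem:embedding}). These are proved in Sections~\ref{sec:matching} and~\ref{sec:regularity} respectively, and Section~\ref{sec:remarks} lists some open questions.

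\subsection{Notation and definitions}

We abbreviate `$k$-uniform hypergraph' to \emph{$k$-graph} and put $[m]:=\{1,\dots,m\}$. The indicator function of a set $A$ is $\one_A$, and for a real function $w$ we put $w(A):=\sum_{v\in A}w(v)$. The notation $a\ll b$ means that $a$ is chosen sufficiently small in terms of $b$. We ignore rounding in the sizes of large sets.

A \emph{fractional matching} in a $k$-graph $H$ is a function $\varphi\colon E(H)\to[0,1]$ such that every vertex $v$ has load $\varphi(v):=\sum_{e\ni v}\varphi(e)\le1$. Its \emph{weight} is $\sum_e\varphi(e)$. The \emph{tight components} of $H$ are the classes of the equivalence relation on $E(H)$ generated by sharing $k-1$ vertices. In an edge-coloured $k$-graph, a \emph{monochromatic component} is a tight component of one of the colour classes.

\section{Lower bounds and outline of the upper bound}

\subsection{Proving the lower bounds}\label{ssec:lower}

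Call a set $E$ of edges of $K^{(k)}_n$ \emph{deficient} if there is a function $w$ from the vertex set $V$ to $[-2k,2k]$ such that $w(e)\ge0$ for all $e\in E$ and $w(V)\le-\gamma n$, where $\gamma>0$ depends only on $k$. If vertex-disjoint tight cycles with edges in $E$ cover a set $U$, then every vertex of $U$ lies in exactly $k$ of their edges, so $w(U)\ge0$. Hence such cycles miss at least $\gamma n/(2k)$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{item:lower}]
We give three constructions.

\textbf{Adding a colour.} Take an $r$-edge-coloured $K^{(k)}_n$ in which any $s$ or fewer disjoint monochromatic cycles miss at least $\gamma n$ vertices. Add a set $X$ of $\gamma n/(2k^2)$ vertices and give a new colour to every edge meeting $X$. Disjoint cycles of the new colour cover at most $k^2|X|=\gamma n/2$ vertices in total. So any $s+1$ disjoint monochromatic cycles miss all of $X$ if the new colour is unused, and miss at least $\gamma n/2$ vertices otherwise. Starting from $r=1$ and $s=0$, we obtain $c(k,r)\ge r$. It also follows that $c(k,4)\ge5$ implies $c(k,r)\ge r+1$ for all $r\ge4$.

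\textbf{Four colours.} Consider the affine plane on $[9]$ with parallel classes
\[\{126,347,589\},\quad\{148,239,567\},\quad\{135,278,469\},\quad\{179,245,368\}\,.\]
Let $\delta\ll1/k$. Order the vertices of $K^{(k)}_n$ and split them into ten consecutive classes
\[A_1,\ A_2,\ A_3,\ A_2',\ A_4,\ A_5,\ A_6,\ A_7,\ A_8,\ A_9\,,\]
where $|A_2|=(\frac1k-\frac{3\delta}4)n$, the last eight classes have sizes $\delta n,\delta^2n,\dots,\delta^8n$ in this order, and $A_1$ contains the remaining vertices. The \emph{point} of a vertex is the subscript of its class. Each class has a \emph{home line} through its point. For the first six classes these are $148,278,239,126,148,135$ respectively, and for the others they are arbitrary.

Given an edge $e$, consider its last two vertices. If their points differ, let $L(e)$ be the line through both points. Otherwise let $L(e)$ be the home line of the class of the last vertex. Colour $e$ by the parallel class of $L(e)$. If $|e\cap e'|=k-1$, then the point of the last vertex of $e\cap e'$ lies on both $L(e)$ and $L(e')$. Hence $L$ is constant on every monochromatic tight cycle. It suffices to show that for every set $\cL$ of four lines the set $E:=\{e:L(e)\in\cL\}$ is deficient. Suppose that it is not.

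Let $A\ne A_1$ be a class and let $A^+$ be the union of the later classes, so that $|A^+|\le|A|/(2k)$. Some edge of $E$ has its last vertex in $A$, since otherwise $w=\one_{A^+}-\frac1k\one_A$ shows that $E$ is deficient. Therefore $\cL$ covers the points $2,\dots,9$, and taking $A=A_2,A_3,A_2',A_4,A_5$ we see that $\cL$ meets each of
\begin{equation}\label{eq:clauses}
\{126,278\},\quad\{135,239\},\quad\{126,239\},\quad\{148,245,347\},\quad\{135,245\}\,.
\end{equation}
Next, $\cL$ meets $\{135,148\}$. Otherwise every edge of $E$ which avoids $A_3^+$ has a vertex in $A_2$ or two vertices in $A_3$, and we may take $w=\one_{A_2}+\frac12\one_{A_3}+\one_{A_3^+}-\frac1k$. Also, $\cL$ meets $\{239,278\}$. Otherwise every edge of $E$ which avoids $A_3^+$ has at most one vertex in $A_2\cup A_3$, and we may take $w=\frac1k-\one_{A_2\cup A_3}+k\one_{A_3^+}$. In both cases $w(V)\le(-\delta/4+2k\delta^2)n$.

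It follows that $\cL$ contains two of $126,239,278$, and that it contains $135$ or both $239$ and $148$. So $\cL$ contains one of the following five triples, and its fourth line must contain the points which that triple misses.
\[
\begin{array}{c|c|c}
\text{triple}&\text{points missed}&\text{fourth line}\\\hline
126,\ 239,\ 135&4,7,8&\text{none}\\
126,\ 278,\ 135&4,9&469\\
239,\ 278,\ 135&4,6&469\\
126,\ 239,\ 148&5,7&567\\
239,\ 278,\ 148&5,6&567
\end{array}
\]
The first row is impossible, and in the other rows $\cL$ avoids one of the last two sets in~\eqref{eq:clauses}. This contradiction gives $c(k,4)\ge5$.

\textbf{Distinct colours.} Partition the vertices of $K^{(k)}_n$ into $A_1,\dots,A_4$ with $|A_2|=|A_3|=|A_4|=\frac{3n}{8k}$. The \emph{type} of an edge is the multiset of subscripts of its vertices outside $A_1$. Divide the edges into six sets by type:
\[R:\ \varnothing,4;\qquad G:\ 3;\qquad G':\ 24,44;\qquad B:\ 2;\qquad B':\ 34;\]
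and $R'$, which consists of the types $22,23,33$ and all types of size at least three. Colour $R\cup R'$ red, $G\cup G'$ green and $B\cup B'$ blue. If two edges share $k-1$ vertices, then their types differ by inserting, deleting or replacing at most one symbol. Hence every monochromatic tight cycle lies within one of the six sets, and a family of cycles of distinct colours avoids one set of each colour.

If the family avoids $R$, then its edge set is deficient by $w=\one_{A_2\cup A_3}+\frac12\one_{A_4}-\frac1k$. Otherwise it avoids $R'$ and one of $G'\cup B'$, $G\cup B$, $G'\cup B$ and $G\cup B'$. Then its edge set is deficient by $\frac1k-\one_{A_2\cup A_3\cup A_4}$, by $\one_{A_4}-\one_{A_2\cup A_3}$, by $-\one_{A_2}$ or by $-\one_{A_3}$, respectively.
\end{proof}

\subsection{Proving the upper bound}\label{ssec:upper}

The regularity method replaces a coloured complete $k$-graph by an almost complete reduced $k$-graph, in which a fractional matching inside a monochromatic component stands for a tight cycle. Our main lemma solves the resulting problem about matchings.

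\begin{lemma}\label{lem:matching}
Let $1/t\ll\eps\ll\eta,1/k$. Every $3$-edge-coloured $k$-graph $H$ with $t$ vertices and at least $(1-\eps)\binom tk$ edges has a fractional matching of weight at least $(1-\eta)t/k$ which is supported on at most three monochromatic components.
\end{lemma}

The passage back to cycles is a routine application of results from~\cite{ABCM,LP23}.

\begin{lemma}\label{lem:embedding}
Let $k\ge3$ and $0<\eta<1/5$. Suppose that the conclusion of Lemma~\ref{lem:matching} holds for some $\eps>0$ and all $t\ge t_0$. Then for all sufficiently large $n$, every $3$-edge-coloured $K^{(k)}_n$ contains at most three vertex-disjoint monochromatic tight cycles, of lengths divisible by $k!$, which cover at least $(1-5\eta)n$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{item:upper}]
We may assume that $\eta<1$. Apply Lemma~\ref{lem:matching} and then Lemma~\ref{lem:embedding}, both with $\eta/5$ in place of $\eta$.
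\end{proof}

\section{Proving Lemma~\ref{lem:matching}}\label{sec:matching}

We first work with colourings of multisets, because our exchanges use edges with a repeated vertex. Section~\ref{ssec:setup} introduces this setting and identifies the obstruction mentioned in the introduction. Section~\ref{ssec:compatible} contains the exchanges. In Section~\ref{ssec:proof} we combine them into a chain map, apply the trace formula, and return to $k$-graphs by random sampling.

\subsection{The setup}\label{ssec:setup}

All chains have coefficients in $\mathbb F_2$, and in this section a \emph{cycle} is a chain with boundary zero. For a finite set $X$ let $\Ch(X)$ be the chain complex of the full simplex on $X$. We write $[x_0,\dots,x_d]$ for the simplex with these vertices if they are distinct, and for $0$ otherwise. The usual formula for the boundary $\partial$ is valid in both cases. Put $x*[x_0,\dots,x_d]:=[x,x_0,\dots,x_d]$ and extend linearly. Then
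\begin{equation}\label{eq:cone}
\partial(x*z)=z\quad\text{for every cycle $z$ of positive dimension.}
\end{equation}

\begin{setup}\label{setup}
Let $V$ be a finite non-empty set, and identify each $v\in V$ with the corresponding unit vector in $\RR^V$. A \emph{multiset} is a vector $S\in\RR^V$ with non-negative integer coordinates; it is a \emph{$k$-multiset} if their sum $|S|$ is $k$. Two $k$-multisets are \emph{adjacent} if their difference is $u-v$ for some $u,v\in V$. We are given a $3$-colouring of all $k$-multisets. Its \emph{components} are the connected components of the graph which joins adjacent multisets of the same colour.

A \emph{team} is a set of one, two or three components, and $\cT$ is the set of all teams. For $\tau\in\cT$ let $\cone(\tau)$ be the set of non-negative linear combinations of multisets lying in members of $\tau$. For $U\subseteq V$, a family $F\subseteq\cT$ is \emph{$U$-compatible} if $\bigcap_{\tau\in F}\cone(\tau)$ contains a non-zero vector whose support lies in $U$.
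\end{setup}

We assume Setup~\ref{setup} until the proof of Lemma~\ref{lem:matching}. The hyperplanes $x_v=i$, for $v\in V$ and integers $i$, cut the simplex $\{x\in\RR_{\ge0}^V:\sum_vx_v=k\}$ into a polytopal complex $\cK$. Its vertices are the $k$-multisets, and its other cells are the translated hypersimplices
\[Q(S,T):=\conv\Big\{S+\sum_{v\in J}v:\ J\subseteq T,\ |J|=k-|S|\Big\}\,,\]
where $S$ is a multiset, $T\subseteq V$ and the \emph{level} $k-|S|$ lies strictly between $0$ and $|T|$. This cell has dimension $|T|-1$. For $|T|\ge3$ its facets are those $Q(S,T\sm\{v\})$ and $Q(S+v,T\sm\{v\})$, with $v\in T$, which are defined. If the level is $1$ or $|T|-1$, then the cell is a simplex with pairwise adjacent vertices. Thus all cells of dimension at most two are simplices, and the $3$-cells are tetrahedra and octahedra. The boundary of a cell is the sum of its facets.

The support of a cell $Q$ is the union of the supports of its vertices. A family is \emph{$Q$-compatible} if it is $(\supp Q)$-compatible, and a chain in $\Ch(\cT)$ is $Q$-compatible if all its simplices are.

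Sending each multiset to its component defines a simplicial map on the $2$-skeleton of $\cK$. Let $\phi$ be the induced chain map. Call a $3$-cell \emph{essential} if it is an octahedron whose vertices lie in six different components.

\begin{lemma}\label{lem:inessential}
If a $3$-cell $Q$ is not essential, then $\phi(\partial Q)=0$.
\end{lemma}

\begin{proof}
Adjacent multisets in different components have different colours. So every triangle in the cycle $\phi(\partial Q)$ consists of one component of each colour. If there is such a triangle, then each of its three edges lies in a second triangle of the cycle. Hence the vertices of $Q$ meet two components of each colour, and $Q$ is essential.
\end{proof}

Let $Q=Q(S,\{a_1,a_2,a_3,a_4\})$ be essential. For $i,j\in[4]$, not necessarily distinct, put
\[e_{ij}:=S+a_i+a_j\,,\qquad\text{and put}\qquad m_Q:=e_{12}+e_{34}=e_{13}+e_{24}=e_{14}+e_{23}\,.\]
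The vertices of $Q$ are the $e_{ij}$ with $i\ne j$. Let $C_{ij}$ be the component of such a vertex. Adjacent vertices of $Q$ have different colours, so the colour classes are the three pairs of opposite vertices. We call $C_{ij}$ and $C_{i'j'}$ \emph{opposite} if $\{i,j,i',j'\}=[4]$, and write $\bar A$ for the component opposite to $A$.

The \emph{stars} of $Q$ are the four teams $\sigma_i:=\{C_{ij}:j\ne i\}$. The three vertices $e_{ij}$ with $j\ne i$ show all three colours, and they are all adjacent to $S+a_i+v$ for any $v$. Hence
\begin{equation}\label{eq:star}
\text{for every $v\in V$ the multiset $S+a_i+v$ lies in a member of $\sigma_i$.}
\end{equation}
In particular, there is a unique index $\rho_Q(i)\ne i$ with $e_{ii}\in C_{i\rho_Q(i)}$.

The \emph{pattern} of $Q$ is the set $\pi$ of its four stars. For each pattern we fix a numbering $\sigma_1,\dots,\sigma_4$ of its stars, and in each essential cell with that pattern we number $a_1,\dots,a_4$ accordingly. Since $C_{ij}$ is the common member of $\sigma_i$ and $\sigma_j$, it depends only on $\pi$. The function $\rho_Q$, however, may depend on $Q$.

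\subsection{Constructing compatible families}\label{ssec:compatible}

Fix a pattern $\pi$. Among its six components, a \emph{side} is a pair with different colours and a \emph{face} is a triple with different colours. There are eight faces, four of which are stars, and $\phi(\partial Q)$ is the sum of the eight faces for every essential cell $Q$ with pattern $\pi$.

The two \emph{extensions} of a side $\{A,B\}$ are the teams $\{A,B,\bar A\}$ and $\{A,B,\bar B\}$. For a face $f$, let $\cS_f$ be the family consisting of $f$ and the six extensions of its sides. A \emph{cap} on $f$ is a family consisting of $f$ and one extension of each of its three sides; we regard it as a $3$-simplex in $\Ch(\cT)$.

Call a family of teams \emph{basic} if one of the six components belongs to all its teams, or if each of its teams contains a pair of opposite components. A chain is basic if all its simplices are. Basic families are $Q$-compatible for every essential $Q$ with pattern $\pi$, as witnessed by a vertex of $Q$ or by $m_Q$.

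For a team $\sigma$ let $\sd(\sigma)\in\Ch(\cT)$ be its barycentric subdivision, that is, the sum of all $[\tau_1,\dots,\tau_{|\sigma|}]$ with $\varnothing\ne\tau_1\subsetneq\dots\subsetneq\tau_{|\sigma|}=\sigma$. Our aim is to write the $2$-cycle
\[z_\pi:=\sum_{f\text{ a face}}\sd(f)\]
as the boundary of a compatible chain. The first lemma reduces this to finding compatible caps.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{item:two-caps} If $D$ and $D'$ are caps on a face $f$, then $\partial D+\partial D'$ is the boundary of a basic chain in $\Ch(\cS_f)$.
\item\label{item:all-caps} If $D_f$ is a cap on $f$ for each face $f$, then $z_\pi+\sum_f\partial D_f$ is the boundary of a basic chain.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{item:two-caps} we may change one extension at a time, so let $D=[f,\tau_1,\tau_2,\tau_3]$ and $D'=[f,\tau_1',\tau_2,\tau_3]$. The other three facets of the $4$-simplex $D\cup D'$ are
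\[[f,\tau_1,\tau_1',\tau_2],\qquad[f,\tau_1,\tau_1',\tau_3],\qquad[\tau_1,\tau_1',\tau_2,\tau_3]\,.\]
The first two are basic because any two sides of $f$ meet, and the third is basic because every extension contains an opposite pair. Their sum has boundary $\partial D+\partial D'$.

For~\ref{item:all-caps}, choose an extension $g(s)$ of each side $s$. By~\ref{item:two-caps} we may assume that all the caps use these extensions. Put also $g(\{A\}):=\{A,\bar A\}$ for each of the six components and $g(f):=f$ for each face, and let $g_*$ be the induced chain map. Note that $g(\tau)\supseteq\tau$ in all cases. By the prism formula, $z_\pi+g_*z_\pi$ is the boundary of
\[\sum_{\tau_1\subsetneq\tau_2\subsetneq\tau_3}\ \sum_{i=1}^3\,[\tau_1,\dots,\tau_i,g(\tau_i),\dots,g(\tau_3)]\,,\]
where the outer sum runs over the simplices of $z_\pi$. This chain is basic, as all the teams in a summand contain $\tau_1$.

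Now let $E$ be the sum of the simplices $[\{A\},s,s',f]$, where $f$ is a face, $A\in f$, and $s,s'$ are the two sides of $f$ containing $A$. Writing $s_1,s_2,s_3$ for the sides of $f$ and expanding the boundary, we get
\[\partial E=z_\pi+\sum_f\partial[f,s_1,s_2,s_3]+z_0\,,\qquad z_0:=\sum_{f,A}[\{A\},s,s']+\sum_f[s_1,s_2,s_3]\,.\]
In particular $z_0$ is a cycle, and $g_*z_\pi+\sum_f\partial D_f=\partial g_*E+g_*z_0$. The chain $g_*E$ is basic. Every team occurring in the cycle $g_*z_0$ contains an opposite pair, so by~\eqref{eq:cone} this cycle also bounds a basic chain. Adding the three basic chains proves~\ref{item:all-caps}.
\end{proof}

The next lemma uses the multisets $e_{ii}$ to find a compatible cap on every face.

\begin{lemma}\label{lem:caps}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{item:star-cap} For all distinct $i,j\in[4]$ there is a cap on $\sigma_i$ which is $Q$-compatible for every essential $Q$ with pattern $\pi$ and $\rho_Q(i)=j$.
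\item\label{item:nonstar-cap} On every face which is not a star there is a cap which is $Q$-compatible for every essential $Q$ with pattern $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{item:star-cap} we may assume that $i=1$ and $j=2$. Take the cap consisting of
\[\sigma_1,\qquad\{C_{13},C_{14},C_{23}\},\qquad\{C_{12},C_{13},C_{34}\},\qquad\{C_{12},C_{14},C_{34}\}\,.\]
Since $e_{11}\in C_{12}$, the vector $e_{13}+e_{14}=e_{11}+e_{34}$ lies in the cones of all four teams.

For~\ref{item:nonstar-cap} we may assume that the face is $f=\{C_{12},C_{13},C_{23}\}$. Take the cap consisting of $f$ and
\[\tau_1:=\{C_{12},C_{13},C_{24}\},\qquad\tau_2:=\{C_{12},C_{23},C_{34}\},\qquad\tau_3:=\{C_{13},C_{23},C_{14}\}\,.\]
Given $Q$, for each $i\in[3]$ there is $j(i)\in[3]\sm\{i\}$ with $e_{ii}\in\cone(\tau_{j(i)})$. Indeed, take $j(i)=\rho_Q(i)$ if $\rho_Q(i)\ne4$, and $j(i)\equiv i-1\pmod3$ otherwise.

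Suppose that $j(i)=j(l)$ for some $i\ne l$. Then $\{i,l,j(i)\}=[3]$, and the vector $2e_{il}=e_{ii}+e_{ll}$ lies in the cones of $f$, $\tau_i$, $\tau_l$ and $\tau_{j(i)}$. Otherwise $j$ is a permutation of $[3]$. For each $i\in[3]$, writing $l$ for the element of $[3]\sm\{i,j(i)\}$, we then have
\[e_{12}+e_{13}+e_{23}=e_{ii}+2e_{j(i)l}\in\cone(\tau_{j(i)})\,.\]
So this vector lies in all four cones.
\end{proof}

The cap on a star depends on $\rho_Q$, so it may change as we move from one essential cell to the next. The following lemma shows that wherever this happens, all the teams involved are compatible at once.

\begin{lemma}\label{lem:four-cells}
If a $4$-cell $R$ has an essential facet, then it has exactly two, say $Q$ and $Q'$, and they have the same pattern. If moreover $\rho_Q(i)\ne\rho_{Q'}(i)$, then the family $\cS_{\sigma_i}$ is $R$-compatible.
\end{lemma}

\begin{proof}
We have $R=Q(S,T)$ with $|T|=5$ and level $2$ or $3$. Identify the vertex $S+\sum_{u\in J}u$ of $R$ with an edge of the complete graph on $T$, namely $J$ if the level is $2$ and $T\sm J$ if the level is $3$. Two vertices of $R$ are adjacent exactly when these edges meet. The octahedral facets correspond to the five copies of $K_4$: the copy on $T\sm\{v\}$ gives $Q(S,T\sm\{v\})$ at level $2$ and $Q(S+v,T\sm\{v\})$ at level $3$.

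Let $Q$ be an essential facet, corresponding to $T\sm\{v\}=\{a_1,\dots,a_4\}$. The three edges of this $K_4$ at $a_i$ have different colours, so $va_i$ lies in the same component as one of them, say $q_i$. No two of $q_1,\dots,q_4$ are disjoint, since otherwise two of the pairwise adjacent multisets $va_i$ would have the same colour and lie in different components. Pairwise intersecting edges which cover four vertices have a common vertex, say $a_p$. So $va_i$ and $a_pa_i$ lie in the same component for all $i\ne p$.

Consequently, interchanging $v$ and $a_p$ in $T$ maps $Q$ to a facet $Q'$ and preserves the component of each vertex of $Q$. Hence $Q'$ is essential with the same pattern, and its numbering is obtained by replacing $a_p$ by $v$. Each of the other three copies of $K_4$ contains both $va_i$ and $a_pa_i$ for some $i\ne p$, so it does not give an essential facet.

Now suppose that, say, $\rho_Q(1)\ne\rho_{Q'}(1)$. Write $e_{ij}$ and $e'_{ij}$ for the multisets associated with $Q$ and $Q'$, so that $e_{11}$ and $e'_{11}$ lie in different members of $\sigma_1$. Every extension of a side of $\sigma_1$ contains an opposite pair, so its cone contains $m_Q$ and $m_{Q'}$. It also contains at least one of any two members of $\sigma_1$. It therefore suffices to find a vector $y\in\cone(\sigma_1)$ with support in $\supp R$, and two multisets $h,h'$ in different members of $\sigma_1$, such that $y-h$ and $y-h'$ belong to $\{m_Q,m_{Q'}\}$.

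\textbf{Case 1:} the level is $2$. As $e_{11}\ne e'_{11}$, we have $p=1$, $e_{11}=S+2a_1$ and $e'_{11}=S+2v$. By~\eqref{eq:star}, $h:=S+a_1+v$ lies in a member of $\sigma_1$. By the symmetry between $Q$ and $Q'$ we may assume that this member does not contain $e_{11}$. Take
\[y:=3S+2a_1+v+a_2+a_3+a_4=e_{11}+m_{Q'}=h+m_Q=e_{12}+e_{13}+e'_{14}\,.\]

\textbf{Case 2:} the level is $3$ and $p=1$. Here $e_{11}=S+v+2a_1$ and $e'_{11}=S+a_1+2v$. Take
\[y:=3S+3a_1+3v+a_2+a_3+a_4=e_{11}+m_Q=e'_{11}+m_{Q'}=e_{12}+e_{13}+e_{14}\,.\]

\textbf{Case 3:} the level is $3$ and $p\ne1$, say $p=2$. Here $e_{11}=S+v+2a_1$ and $e'_{11}=S+a_2+2a_1$. Take
\[y:=3S+3a_1+2v+2a_2+a_3+a_4=e_{11}+m_{Q'}=e'_{11}+m_Q=e_{12}+e_{13}+e'_{14}\,.\qedhere\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:matching}}\label{ssec:proof}

We first assemble the preceding lemmas into a chain map.

\begin{lemma}\label{lem:chain-map}
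There is a chain map $\Phi\colon\Ch(V)\to\Ch(\cT)$ which sends vertices to vertices, such that for every non-empty $U\subseteq V$ all simplices of $\Phi(U)$ are $U$-compatible, and $\Phi(U)=0$ if $|U|\ge6$.
\end{lemma}

\begin{proof}
As $\cK$ subdivides a simplex with vertices $kv$ for $v\in V$, we obtain a chain map by sending $U$ to the sum of all $(|U|-1)$-cells of $\cK$ with support in $U$. So it suffices to define a chain map $\Phi$ on the cells of $\cK$ which sends vertices to vertices, vanishes in dimensions at least five, and sends each cell $Q$ to a $Q$-compatible chain.

In dimensions at most two put $\Phi:=\sd\circ\,\phi$. This commutes with $\partial$. The teams in a simplex of $\Phi(Q)$ all contain the component of some vertex of $Q$, so $\Phi(Q)$ is $Q$-compatible.

For a $3$-cell $Q$ which is not essential put $\Phi(Q):=0$, as Lemma~\ref{lem:inessential} allows. For each pattern $\pi$, fix a cap $D_f$ on every face $f$, using the cap from Lemma~\ref{lem:caps}\ref{item:nonstar-cap} when $f$ is not a star. Let $B_\pi$ be the sum of the basic chain given by Lemma~\ref{lem:basic}\ref{item:all-caps} and the four caps on the faces which are not stars. Then
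\[\partial B_\pi=z_\pi+\sum_{i=1}^4\partial D_{\sigma_i}\,.\]
For $i\ne j$, take the cap from Lemma~\ref{lem:caps}\ref{item:star-cap} and add a basic chain given by Lemma~\ref{lem:basic}\ref{item:two-caps}, to obtain $B_{\pi,i,j}\in\Ch(\cS_{\sigma_i})$ with $\partial B_{\pi,i,j}=\partial D_{\sigma_i}$. For an essential cell $Q$ with pattern $\pi$ put
\[\Phi(Q):=B_\pi+\sum_{i=1}^4B_{\pi,i,\rho_Q(i)}\,.\]
This chain is $Q$-compatible, and its boundary is $z_\pi=\Phi(\partial Q)$.

Let $\alpha_{\pi,i}$ be the linear map on $3$-chains of $\cK$ which sends each essential cell $Q$ with pattern $\pi$ to $B_{\pi,i,\rho_Q(i)}$ and every other $3$-cell to $0$. Let $R$ be a $4$-cell. By Lemma~\ref{lem:four-cells}, the terms $B_\pi$ in $\Phi(\partial R)$ cancel, so $\Phi(\partial R)=\sum_{\pi,i}\alpha_{\pi,i}(\partial R)$. By the same lemma, each $\alpha_{\pi,i}(\partial R)$ is either zero or of the form $B_{\pi,i,j}+B_{\pi,i,j'}$ with $j\ne j'$. In the second case it is a cycle in $\Ch(\cS_{\sigma_i})$, and $\cS_{\sigma_i}$ is $R$-compatible. Here $\sigma_i$ denotes the $i$th star of $\pi$. Put
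\[\Phi(R):=\sum_{\pi,i}\sigma_i*\alpha_{\pi,i}(\partial R)\,.\]
This chain is $R$-compatible, and $\partial\Phi(R)=\Phi(\partial R)$ by~\eqref{eq:cone}. Finally, $\Phi(R)$ is a linear function of $\partial R$, so $\Phi$ vanishes on the boundary of every $5$-cell. We may therefore put $\Phi:=0$ in all higher dimensions.
\end{proof}

We now deduce a dual form of the matching lemma for multisets. The bound of five on the number of vectors is what makes the subsequent sampling argument possible.

\begin{lemma}\label{lem:dual}
For each $\tau\in\cT$ let $w_\tau\in\RR^V$ satisfy $\langle w_\tau,y\rangle\ge0$ for all $y\in\cone(\tau)$. Then some convex combination of at most five of the vectors $w_\tau$ has no negative coordinate.
\end{lemma}

\begin{proof}
Suppose not. Let $X$ be the $4$-skeleton of the simplex on $\cT$, viewed as the set of probability vectors $\theta\in\RR^{\cT}$ with at most five non-zero coordinates, and put $w_\theta:=\sum_\tau\theta_\tau w_\tau$. The open sets $X_v:=\{\theta\in X:w_\theta(v)<0\}$, for $v\in V$, cover $X$. By compactness there is an iterated barycentric subdivision of $X$ in which, for each vertex $x$, all simplices containing $x$ lie in a single set $X_{\lambda(x)}$.

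Subdivision followed by the simplicial map $\lambda$ gives a chain map $\Psi$ from $\Ch(\cT)$ to $\Ch(V)$ in dimensions at most four. By~\eqref{eq:cone} it extends to all dimensions. Suppose that $|F|\le5$ and that $U$ is a simplex of $\Psi(F)$. Then $U$ is the image under $\lambda$ of a simplex in the subdivision of $F$, and any point $\theta$ of that simplex satisfies
\begin{equation}\label{eq:negative}
\supp\theta\subseteq F\qquad\text{and}\qquad w_\theta(v)<0\ \text{ for all }v\in U\,.
\end{equation}

The chain map $\Phi\Psi\colon\Ch(\cT)\to\Ch(\cT)$ sends vertices to vertices. So it induces the identity on the zeroth homology group $\mathbb F_2$, and all other homology groups vanish. The Hopf trace formula (see~\cite[Section~2.C]{Hatcher}) says that the alternating sum of the traces of a chain map on the chain groups equals the corresponding sum on homology. Hence the matrix of $\Phi\Psi$ has a non-zero diagonal entry. That is, there are $F\subseteq\cT$ and $U\subseteq V$ such that $U$ is a simplex of $\Psi(F)$ and $F$ is a simplex of $\Phi(U)$.

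By Lemma~\ref{lem:chain-map} we have $|F|=|U|\le5$, and there is a non-zero vector $y\in\bigcap_{\tau\in F}\cone(\tau)$ with support in $U$. Take $\theta$ as in~\eqref{eq:negative}. Since $\supp\theta\subseteq F$, we have $\langle w_\theta,y\rangle\ge0$. But $y$ is non-negative and $w_\theta$ is negative on its support, so $\langle w_\theta,y\rangle<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Choose $b\in\NN$ with $\eps\ll1/b\ll\eta,1/k$, and put $q:=\lceil2k/\eta\rceil$, $M:=(q+1)^5$ and $\gamma:=\eta/(2M)$. Suppose that the required fractional matching does not exist. By linear programming duality, for each set $\kappa$ of at most three monochromatic components of $H$ there is $u_\kappa\colon V(H)\to[0,1]$, of total less than $(1-\eta)t/k$, such that $u_\kappa(e)\ge1$ for every edge $e$ in a member of $\kappa$. Round all values up to multiples of $1/q$. The total of each $u_\kappa$ is then less than $(1-\eta/2)t/k$.

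Given five such sets $\kappa_1,\dots,\kappa_5$, partition $V(H)$ into at most $M$ \emph{atoms} according to the values of $u_{\kappa_1},\dots,u_{\kappa_5}$. Call an atom \emph{large} if it has at least $\gamma t$ vertices. The large atoms cover at least $(1-\eta/2)t$ vertices, so
\begin{equation}\label{eq:atom}
\text{every convex combination of $u_{\kappa_1},\dots,u_{\kappa_5}$ is less than $1/k$ on some large atom.}
\end{equation}

Choose vertices $x_{v,i}\in V(H)$, for $(v,i)\in[b]\times[k]$, independently and uniformly at random, and call $Y_v:=\{x_{v,1},\dots,x_{v,k}\}$ a \emph{block}. With probability at least $1-(bk)^k(\eps+k^2/t)>1/2$, every $k$-subset of $[b]\times[k]$ gives an edge of $H$.

Consider a list of fifteen $k$-subsets of $[b]\times[k]$, with repetitions allowed. If they all give edges of $H$, then grouping the components of these edges in consecutive threes defines sets $\kappa_1,\dots,\kappa_5$. Call the list \emph{bad} if in addition some large atom of these sets contains no block. The atoms are determined by at most $15k$ blocks, and the other blocks are independent of those. So the probability that some list is bad is at most
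\[(bk)^{15k}\,M\,(1-\gamma^k)^{b-15k}<1/2\,.\]
Fix an outcome in which every $k$-subset gives an edge and no list is bad.

Let $V:=[b]$. Give each $k$-multiset $e\in\RR^V$ the colour of the edge $\iota(e):=\{x_{v,i}:v\in V,\ 1\le i\le e_v\}$ of $H$. This is an instance of Setup~\ref{setup}. Adjacent multisets are sent to edges with at least $k-1$ common vertices, so $\iota$ maps each component into a monochromatic component of $H$. Thus each team $\tau$ gives a set $\kappa(\tau)$ of at most three monochromatic components of $H$. Put
\[w_\tau(v):=\max_{x\in Y_v}u_{\kappa(\tau)}(x)-\frac1k\,.\]
If $e$ lies in a member of $\tau$, then $\langle w_\tau,e\rangle\ge u_{\kappa(\tau)}(\iota(e))-1\ge0$. So Lemma~\ref{lem:dual} gives teams $\tau_1,\dots,\tau_5$ and a convex combination $\sum_j\theta_jw_{\tau_j}$ with no negative coordinate.

By~\eqref{eq:atom}, the function $\sum_j\theta_ju_{\kappa(\tau_j)}$ is less than $1/k$ on some large atom of $\kappa(\tau_1),\dots,\kappa(\tau_5)$. These five sets arise from a list, so this atom contains a block $Y_v$. Each $u_{\kappa(\tau_j)}$ is constant on $Y_v$, and hence $\sum_j\theta_jw_{\tau_j}(v)<0$. This contradiction proves the lemma.
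\end{proof}

\section{Regular slices and proving Lemma~\ref{lem:embedding}}\label{sec:regularity}

We use the regular slices of Allen, B\"ottcher, Cooley and Mycroft~\cite[Section~4]{ABCM}. For an $i$-partite $(i-1)$-graph $P$, let $K_i(P)$ be the family of $i$-sets all of whose $(i-1)$-subsets are edges of $P$. An $i$-graph $G$ is \emph{$(d,\eps,s)$-regular} with respect to $P$ if the following holds: whenever $P_1,\dots,P_s$ are subgraphs of $P$ and $\bigcup_jK_i(P_j)$ has more than $\eps|K_i(P)|$ members, the proportion of these members which are edges of $G$ is within $\eps$ of $d$.

A \emph{$(t_0,t_1,\eps,\eps_k,s)$-regular slice} for a $k$-graph $G$ consists of a partition of $V(G)$ into $t$ \emph{clusters} of equal size, where $t_0\le t\le t_1$, and a down-closed family $\cJ$ of sets of size at most $k-1$. The family contains all singletons, each of its members has at most one vertex in each cluster, and the following two conditions hold.
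\begin{enumerate}[label=(\roman*)]
\item There are \emph{densities} $d_2,\dots,d_{k-1}\ge1/t_1$, with $1/d_i\in\NN$, such that for $2\le i<k$ and any $i$ clusters, the $i$-sets of $\cJ$ on these clusters are $(d_i,\eps,1)$-regular with respect to the $(i-1)$-sets of $\cJ$ on them.
\item All but at most $\eps_k\binom tk$ of the $k$-sets $X$ of clusters are \emph{regular}, meaning that for some $d$ the $k$-graph $G$ is $(d,\eps_k,s)$-regular with respect to the $(k-1)$-graph $\hat\cJ_X$ formed by the $(k-1)$-sets of $\cJ$ on the clusters in $X$.
\end{enumerate}
The \emph{reduced $k$-graph} $R_d(G)$ has the clusters as vertices. Its edges are the regular $k$-sets $X$ for which at least a proportion $d$ of $K_k(\hat\cJ_X)$ belongs to $G$.

\begin{lemma}[{Regular Slice Lemma~\cite[Lemma~10]{ABCM}}]\label{lem:slice}
Let $k\ge3$. For all $t_0\in\NN$, $\eps_k>0$ and functions $s\colon\NN\to\NN$ and $\xi\colon\NN\to(0,1]$ there are $t_1$ and $n_0$ such that the following holds whenever $n\ge n_0$ is divisible by $t_1!$. The three colour classes of any $3$-edge-coloured $K^{(k)}_n$ have a common $(t_0,t_1,\xi(t_1),\eps_k,s(t_1))$-regular slice.
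\end{lemma}

\begin{lemma}[{Lo and Pfenninger~\cite[Lemma~18]{LP23}}]\label{lem:cycle}
Let $k\ge3$ and
\[1/n\ll1/s,\xi\ll\eps_k,d_2,\dots,d_{k-1}\,,\qquad\eps_k\ll\eps'\ll\psi,d_k,\beta,1/k\,,\qquad1/n\ll1/t\,,\]
where $t$ divides $n$ and $1/d_i\in\NN$ for $2\le i<k$. Let $G$ be a $k$-graph on $n$ vertices with a $(t_0,t_1,\xi,\eps_k,s)$-regular slice, for some $t_0$ and $t_1$, which has clusters $V_1,\dots,V_t$ and densities $d_2,\dots,d_{k-1}$. Let $\varphi$ be a fractional matching of weight $\mu$ supported on one tight component of $R_{d_k}(G)$, all of whose non-zero values are at least $\beta$. If the sets $W_i\subseteq V_i$ satisfy $|W_i|\ge((1-3\eps')\varphi(V_i)+\eps')n/t$ for all $i\in[t]$, then $G[\bigcup_iW_i]$ contains a tight cycle of every length which is divisible by $k$ and at most $(1-\psi)k\mu n/t$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
Put $d_k:=1/3$, $\psi:=\eta$ and $\beta:=\eta/k$, and choose $\eps_k\ll\eps'\ll\eps,\eta,1/k$. Choose the functions $s$ and $\xi$ so that for every $t_1$ the values $1/s(t_1)$ and $\xi(t_1)$ are sufficiently small in terms of $\eps_k$ and all densities which are at least $1/t_1$. Delete fewer than $t_1!$ vertices, leaving $n'$, and apply Lemma~\ref{lem:slice} to the colour classes $G_1,G_2,G_3$. We obtain a common regular slice with clusters $V_1,\dots,V_t$, where $t\ge t_0$.

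Let $H:=\bigcup_{i=1}^3R_{1/3}(G_i)$, and give each edge $X$ of $H$ a colour $i$ such that $X\in R_{1/3}(G_i)$. Every set $K_k(\hat\cJ_X)$ is non-empty by the Dense Counting Lemma (see~\cite[Section~4]{ABCM}), and at least a third of it has the same colour. So $H$ contains every $k$-set which is regular for all three colours, and has at least $(1-3\eps_k)\binom tk\ge(1-\eps)\binom tk$ edges.

By assumption, some set of at most three monochromatic components of $H$ supports a fractional matching of weight at least $(1-\eta)t/k$. Taking a basic optimal solution of the corresponding linear programme, we may assume that at most $t$ edges have non-zero value. Multiply all values by $1-\eta$, and then replace those below $\beta$ by zero. The result has weight at least $(1-3\eta)t/k$. Write it as $\varphi_1+\varphi_2+\varphi_3$, with each $\varphi_j$ zero or supported on one component. For every $i\in[t]$ we have
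\[\sum_{j=1}^3\big((1-3\eps')\varphi_j(V_i)+\eps'\big)\le1-\eta+3\eps'<1-\eta/2\,.\]
So $V_i$ contains disjoint sets $W_{i,1},W_{i,2},W_{i,3}$ of the sizes which Lemma~\ref{lem:cycle} requires for $\varphi_1,\varphi_2,\varphi_3$. Apply that lemma to each non-zero $\varphi_j$ in its own colour, choosing the greatest admissible length divisible by $k!$. The resulting monochromatic tight cycles are vertex-disjoint, and they cover at least $(1-\eta)(1-3\eta)n'-3\cdot k!\ge(1-5\eta)n$ vertices.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that for $k\ge3$ the equality $c(k,r)=r$ holds exactly when $r\le3$. Theorem~\ref{thm:main}\ref{item:upper} is approximate, and it would be interesting to know whether three cycles can always cover all but $O_k(1)$ vertices, as they can in graphs~\cite{Pok23}. Our proof gives little information about the three components which it finds, so this may require a stability version of Lemma~\ref{lem:matching}.

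For $r\ge4$ the value of $c(k,r)$ remains open. We do not know whether $c(k,4)=5$, or even whether $c(k,4)$ is bounded independently of $k$. The trace argument applies to any number of colours once a suitable chain map is available, but the description of the essential cells in Lemmas~\ref{lem:inessential} and~\ref{lem:four-cells} is particular to three colours.

\end{document}
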